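\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\cR}{\mathcal R}
\newcommand{\TN}{\operatorname{T}_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\vzero}{\mathbf 0}
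\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Cat maps modulo prime powers]{A short proof of quantum ergodicity
for higher dimensional cat maps modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Bhakta and I.~E.~Shparlinski (2025) have shown that, for a non-degenerate
matrix $A\in\Sp(2d,\Z)$, all eigenfunctions of the quantised cat map
equidistribute with a power saving as the modulus $N$ runs through the powers of
a suitable prime. Their proof, and their subsequent improvement (2026), depend on
a theorem of I.~E.~Shparlinski (1978) about exponential sums with linear
recurrence sequences. We give a short self-contained proof, in which the large
exponential sums are counted by solving linear congruences. It works for every
prime and bounds the discrepancy by $N^{-\vartheta_d+o(1)}$ with
$\vartheta_d\ge 1/(2d+2)$. This equals the original exponent for $d=1$ and
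exceeds it for $d\ge2$.
\end{abstract}

\keywords{Quantum unique ergodicity, cat map, exponential sums, prime powers}
\subjclass[2020]{11L07, 81Q50}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantised cat maps and the discrepancy}
\label{sec:setup}

We work with the quantised cat map of Hannay and Berry~\cite{HB}, in the notation
of~\cite{BS1,KORS}.

For an integer $N\ge1$, the space of states is $\HN=L^2((\Z/N\Z)^d)$, taken with
respect to the uniform probability measure. Write $\e(z)=\exp(2\pi i z)$ and
$\e_m(z)=\e(z/m)$. Each row vector $\vu=(\vu_1,\vu_2)\in\Z^d\times\Z^d$ gives a
unitary operator on $\HN$,
\begin{equation}\label{eq:TN}
(\TN(\vu)\varphi)(\vw)
=\e_{2N}(\vu_1\cdot\vu_2)\,\e_N(\vu_2\cdot\vw)\,\varphi(\vw+\vu_1).
\end{equation}
These operators satisfy $\TN(\vu)^*=\TN(-\vu)$ and
\begin{equation}\label{eq:product}
\TN(\vu)\TN(\vv)=\e_{2N}(\vu_1\cdot\vv_2-\vu_2\cdot\vv_1)\TN(\vu+\vv).
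\end{equation}
A smooth function $f(\vx)=\sum_{\vu}\widehat f(\vu)\e(\vu\cdot\vx)$ on
$\TT^{2d}=\R^{2d}/\Z^{2d}$ is quantised as
\[
\OPN(f)=\sum_{\vu\in\Z^{2d}}\widehat f(\vu)\TN(\vu).
\]

We fix a matrix $A\in\Sp(2d,\Z)$ satisfying the hypotheses of~\cite{BS1}:
\begin{itemize}
\item $A$ is congruent to the identity matrix $I$ modulo $2$;
\item the characteristic polynomial of $A$ is irreducible over $\Q$;
\item no eigenvalue of $A$, and no ratio of two distinct eigenvalues, is a root of
unity.
\end{itemize}
Its quantisation is a unitary operator $U_N(A)$ on $\HN$ with the exact Egorov
property $U_N(A)^*\OPN(f)U_N(A)=\OPN(f\circ A)$, see~\cite{Kel,KORS}.
Equivalently,
\begin{equation}\label{eq:Egorov}
U_N(A)^*\TN(\vu)U_N(A)=\TN(\vu A),\qquad \vu\in\Z^{2d}.
\end{equation}
Let $\varPsi_N(A)$ be the set of eigenfunctions of $U_N(A)$ of norm $1$. Their
deviation from equidistribution is measured by the \emph{discrepancy}
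\[
\Delta_A(f,N)=\max_{\psi\in\varPsi_N(A)}
\left|\langle\OPN(f)\psi,\psi\rangle-\int_{\TT^{2d}}f(\vx)\,d\vx\right|.
\]

For $d=1$, Kurlberg and Rudnick~\cite{KR} have proved that $\Delta_A(f,N)\to0$
along a set of integers of density $1$. Bourgain~\cite{Bou} has obtained a power
saving, and Ostafe, Shparlinski and Voloch~\cite{OSV} an explicit exponent.
Kurlberg, Ostafe, Rudnick and Shparlinski~\cite{KORS} have extended the result
of~\cite{KR} to all $d$.

An explicit sequence of moduli is due to Bhakta and
Shparlinski~\cite[Theorem~1.4]{BS1}. If $p>2d$ is a fixed prime modulo which the
characteristic polynomial of $A$ splits into distinct linear factors, then
\begin{equation}\label{eq:BS}
\Delta_A(f,N)\le N^{-\kappa_d+o(1)},\qquad N=p^k,\quad k\to\infty.
\end{equation}
Here $\kappa_1=1/4$, $\kappa_2=1/7$, and for $d\ge3$, with $y_d=d(2d-5/3)+2$,
\begin{equation}\label{eq:kappa}
\kappa_d=\begin{cases}
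\dfrac1{2d}\left(1-\dfrac{y_d-d^2}{\lfloor y_d\rfloor}\right),
 &\text{if } d\equiv0,1\pmod3,\\[3mm]
\dfrac{d}{2\lceil y_d\rceil},&\text{if } d\equiv2\pmod3.
\end{cases}
\end{equation}
In~\cite{BS2} the same authors have replaced $\kappa_d$ by an exponent
$\eta_d\sim1/(2d)$, defined by an integer optimisation problem and satisfying
$\eta_d\le d/(2d^2+d+1)$.

Both proofs pass to a system of exponential congruences in the eigenvalues of $A$
and control the multiplicative orders of these eigenvalues and their ratios. Both
then apply a uniform version of a bound of Shparlinski~\cite{Shp} on exponential
sums with linear recurrence sequences. This bound is combined with second and
fourth moment estimates in~\cite{BS1}, and with an induction on the number of
congruences in~\cite{BS2}. Our aim is to prove~\eqref{eq:BS} without any of these
steps.

\subsection{The discrepancy bound}
\label{sec:result}

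Put
\begin{equation}\label{eq:theta}
\sigma=2d^2+d+1,\qquad s_d=\lceil\sigma/2\rceil,\qquad
\vartheta_d=\frac{d}{2s_d}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ be as in Section~\ref{sec:setup}, let $p$ be any prime and let
$f\in C^\infty(\TT^{2d})$. Then for $N=p^k$, $k=1,2,\ldots$, we have
\[
\Delta_A(f,N)\ll N^{-\vartheta_d}(\log N)^{1/(2s_d)},
\]
where the implied constant depends only on $A$, $p$ and $f$.
\end{theorem}

Theorem~\ref{thm:main} contains~\eqref{eq:BS}. Indeed, $\vartheta_1=1/4$ and
$\vartheta_2=1/6$. For $d\ge3$ we have $s_d\le d^2+d/2+1<y_d$, and removing the
rounding in~\eqref{eq:kappa} gives
\[
\kappa_d\le \frac{d}{2y_d}<\vartheta_d.
\]
For odd $d$ we also have $\vartheta_d=d/\sigma\ge\eta_d$; for instance,
$\vartheta_3=3/22$ while $\eta_3=43/330$. For the comparison with $\eta_d$ when
$d$ is even, see Remark~\ref{rem:even}.

As in all the works above, we start from the trace inequality of~\cite{KR}, which
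leads to a moment of certain exponential sums $S(\vz)$. We then count the large
sums directly. If $q$ is a power of $p$ and $|S(\vz)|\ge4d/q$, then the phase of
$S(\vz)$ is essentially constant on some residue class modulo $q$
(Lemma~\ref{lem:large}). For each of the $q$ classes this is a \emph{linear}
condition on $\vz$, and the number of its solutions is of order at most
$q\cdot q^2\cdots q^{2d}=q^{\sigma-1}$. The moment bound follows at once.

This way of treating moments goes back to the work on Tarry's problem by
Hua~\cite{Hua2} and by Arkhipov, Karatsuba and Chubarikov~\cite{AKC}. For
polynomial phases, $p$-adic bounds of the same type as Lemma~\ref{lem:large} are
given by Wright~\cite{Wri}; see also the $p$-adic van der Corput lemmas of
Rogers~\cite{Rog} and Cluckers~\cite{Clu}. Interpolating a recurrence sequence by a
$p$-adic power series is Skolem's method, and a polynomial form of it also
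underlies~\cite{Shp}. Our contribution is the observation that these classical
ideas apply directly to the orbit of a frequency $\vu$ under a power of $A$, and
that a crude form of them suffices.

\subsection{Notation}

From now on $n=2d$, so that $\sigma=1+n(n+1)/2$. The prime $p$ is fixed and
$N=p^k$ with $k\ge1$. The constants implied by $O$ and $\ll$ may depend on $A$ and
$p$, and on $f$ where it appears, but on nothing else.

We write $\ord(A,m)$ for the order of $A$ modulo $m$ and $\|\vu\|$ for the
Euclidean norm. The symbols $\Z_p$, $\Q_p$ and $\nu_p$ stand for the $p$-adic
integers, the $p$-adic numbers and the $p$-adic order. The character $\e_N$ is
extended to $\Z_p$ through $\Z_p/N\Z_p=\Z/N\Z$.

\section{Operators $\TN$ and exponential sums}

\subsection{Preliminaries}

Let
\[
t=\ord(A,p^2),\qquad B=A^t,\qquad \tau=\ord(B,N).
\]
We fix a non-zero row vector $\vu\in\Z^n$, and for a column vector $\vz\in\Z^n$
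we define
\[
S(\vz)=\frac1\tau\sum_{x=1}^{\tau}\e_N(\vu B^x\vz).
\]
This sum depends only on $\vz$ modulo $N$.

The following is a form of the trace inequality of~\cite{KR}; compare
\cite[Lemma~4.1]{KORS} and~\cite[Lemma~2.1]{BS1}.

\begin{lem}\label{lem:trace}
For every $\psi\in\varPsi_N(A)$ and every integer $s\ge1$,
\[
|\langle\TN(\vu)\psi,\psi\rangle|^{2s}
\le N^{-d}\sum_{\vz\in(\Z/N\Z)^n}|S(\vz)|^{2s}.
\]
\end{lem}

\begin{proof}
Let $D=\tau^{-1}\sum_{x=1}^\tau\TN(\vu B^x)$. By~\eqref{eq:Egorov} we have
$\langle\TN(\vu)\psi,\psi\rangle=\langle D\psi,\psi\rangle$. The operator $D^*D$
is positive semidefinite with largest eigenvalue $\|D\|^2$, so
$|\langle D\psi,\psi\rangle|^{2s}\le\tr\left((D^*D)^s\right)$. Expanding the
power and using~\eqref{eq:product}, we bound this trace by
\[
\frac1{\tau^{2s}}\sum_{x_1,y_1,\ldots,x_s,y_s=1}^{\tau}
\left|\tr\TN\left(\sum_{i=1}^s\vu\left(B^{x_i}-B^{y_i}\right)\right)\right|.
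\]
By~\eqref{eq:TN}, the quantity $|\tr\TN(\vv)|$ equals $N^d$ if
$\vv\equiv\vzero\pmod N$ and vanishes otherwise. In other words,
\[
|\tr\TN(\vv)|=N^{-d}\sum_{\vz\in(\Z/N\Z)^n}\e_N(\vv\vz).
\]
Substituting this and summing over the $x_i$ and $y_i$ gives the result.
\end{proof}

\subsection{Linear independence of powers of the logarithm}

We recall that in a finite extension of $\Q_p$, if $\nu_p(\mu-1)\ge2$, then the
usual series for $\log$ and $\exp$ converge and give $\mu^x=\exp(x\log\mu)$ for
all $x\in\Z$, see~\cite[Chapter~IV]{Kob}. Since $B\equiv I\pmod{p^2}$, this
applies to every eigenvalue of $B$, and the matrix
\[
L=\frac1{p^2}\log B=\frac1{p^2}\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(B-I)^j
\]
has entries in $\Z_p$. As $B$ is diagonalisable over such an extension, we obtain
\begin{equation}\label{eq:exp}
B^x=\exp(p^2xL)=\sum_{j\ge0}\frac{p^{2j}}{j!}L^jx^j,\qquad x\in\Z.
\end{equation}

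The next lemma is the only place where the last two hypotheses on $A$ are used.
The first paragraph of its proof follows~\cite[Lemmas~2.2 and~2.3]{BS1}.

\begin{lem}\label{lem:linear}
Let $M$ be the matrix with rows $\vu L,\ldots,\vu L^n$. The map $\vz\mapsto M\vz$
on $(\Z/N\Z)^n$ takes each value $O(\|\vu\|^n)$ times.
\end{lem}

\begin{proof}
Let $K$ be the integer matrix with rows $\vu,\vu A,\ldots,\vu A^{n-1}$. A non-zero
polynomial $P\in\Q[X]$ of degree less than $n$ is coprime to the characteristic
polynomial of $A$. Hence $P(A)$ is invertible and $\vu P(A)\ne\vzero$. Thus the
rows of $K$ are linearly independent, and $0<|\det K|\ll\|\vu\|^n$.

The eigenvalues of $B=A^t$ are distinct and different from $1$. So,
by~\eqref{eq:exp}, those of $L$ are distinct and non-zero, and $L,\ldots,L^n$ are
linearly independent. These matrices lie in the algebra $\Q_p[A]$, which has the
basis $I,A,\ldots,A^{n-1}$. Therefore $M=CK$ for a matrix $C\in\GL(n,\Q_p)$
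independent of $\vu$, and
\[
p^{\nu_p(\det M)}\ll p^{\nu_p(\det K)}\le|\det K|\ll\|\vu\|^n.
\]
Finally, the kernel of $M$ on $(\Z/N\Z)^n$ has the same size as its cokernel. The
latter is a quotient of the group $\Z_p^n/M\Z_p^n$, whose order is
$p^{\nu_p(\det M)}$.
\end{proof}

\section{Power series and large exponential sums}

\subsection{Power series on residue classes}

Let $\cR$ be the ring of power series $g=\sum_{j\ge0}g_jX^j$ with $g_j\in\Z_p$ and
$g_j\to0$. Such series converge on $\Z_p$. The ring $\cR$ is closed under
differentiation and under the substitutions $X\mapsto a+bX$ with $a,b\in\Z_p$.

For $g\ne0$, let $\delta(g)$ be the largest index $j$ at which $\nu_p(g_j)$
attains its minimum. Thus, if we divide $g$ by the highest possible power of $p$
and reduce modulo $p$, we get a polynomial of degree $\delta(g)$.

The following observation is the basic step of Hua's method~\cite{Hua1}, see
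also~\cite{CoZh}.

\begin{lem}\label{lem:degree}
Let $g\in\cR$ be non-zero and let $q$ be a power of $p$. Then the series
$g(a+qX)$, $0\le a<q$, are non-zero and
\[
\sum_{a=0}^{q-1}\delta\left(g(a+qX)\right)\le\delta(g).
\]
\end{lem}

\begin{proof}
It is enough to treat $q=p$, as the general case follows by iteration. We may
assume that the reduction $\overline g\in\F_p[X]$ is non-zero, so that
$\deg\overline g=\delta(g)$. Let $m_a\ge0$ be the multiplicity of $a$ as a root of
$\overline g$, and write $g(a+X)=\sum_j b_jX^j$. Then $b_{m_a}$ is a unit. In
$g(a+pX)=\sum_j b_jp^jX^j$ the coefficient of $X^{m_a}$ therefore has order
exactly $m_a$, while all later coefficients have larger order. Hence
$\delta(g(a+pX))\le m_a$, and $\sum_a m_a\le\deg\overline g$.
\end{proof}

\subsection{Large exponential sums}

We now show that a large value of $S(\vz)$ forces linear congruences on $\vz$.

\begin{lem}\label{lem:large}
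Let $q$ be a power of $p$ and suppose that $|S(\vz)|\ge2n/q$. Then for some
$a\in\{0,\ldots,q-1\}$ we have
\begin{equation}\label{eq:linear}
p^{2j+1}q^j\,\vu L^jB^a\vz\equiv0\pmod N,\qquad j=1,\ldots,n.
\end{equation}
\end{lem}

\begin{proof}
Since $0\le\nu_p(j!)\le j$, we have
\begin{equation}\label{eq:factorial}
j\le\nu_p\left(p^{2j}/j!\right)\le2j.
\end{equation}
Hence the series $F(X)=\vu\exp(p^2XL)\vz$ lies in $\cR$, and $F(x)=\vu B^x\vz$ for
$x\in\Z$ by~\eqref{eq:exp}. Put $F_a(X)=F(a+qX)$. Averaging over $q$ periods
instead of one, we get
\begin{equation}\label{eq:split}
S(\vz)=\frac1q\sum_{a=0}^{q-1}S_a,\qquad\text{where}\quad
S_a=\frac1\tau\sum_{y=1}^{\tau}\e_N(F_a(y)).
\end{equation}
The left hand side of~\eqref{eq:linear} equals $pF_a^{(j)}(0)$. It is therefore
enough to find $a$ with $pF_a'\in N\cR$. Suppose that there is no such $a$; in
particular, $F'\ne0$.

We first bound $\delta(F')$. We have
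\[
F'(X)=p^2\sum_{j\ge0}\frac{p^{2j}}{j!}c_jX^j,\qquad c_j=\vu L^{j+1}\vz.
\]
By the Cayley--Hamilton theorem, every $c_j$ is a $\Z_p$-linear combination of
$c_0,\ldots,c_{n-1}$. So $\nu_p(c_j)$ attains its minimum at some index $i<n$.
By~\eqref{eq:factorial}, for $j\ge2n$ the coefficient of $X^j$ in $F'$ has larger
order than that of $X^i$. Thus $\delta(F')<2n$. Since $F_a'(X)=qF'(a+qX)$,
Lemma~\ref{lem:degree} shows that $\delta(F_a')=0$ for all but at most $2n-1$
values of $a$.

Next we show that $S_a=0$ whenever $\delta(F_a')=0$. In this case
\[
F_a'=c(1+pG),\qquad c\in\Z_p,\quad G\in\cR,
\]
and $\nu_p(c)\le k-2$ because $pF_a'\notin N\cR$. Hence $h=p^{k-1-\nu_p(c)}$ is a
multiple of $p$, and so $h^j/(j+1)\in\Z_p$ for all $j\ge0$. Given $y\in\Z$, we
write $G(y+X)=\sum_j b_jX^j$ and integrate term by term. As $\nu_p(ch)=k-1$, this
yields
\[
F_a(y+h)-F_a(y)=ch\Biggl(1+p\sum_{j\ge0}b_j\frac{h^j}{j+1}\Biggr)
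\equiv ch\pmod N.
\]
The sum $S_a$ runs over a full period, so it is unchanged by the shift
$y\mapsto y+h$. Thus $S_a=\e_N(ch)S_a$ with $\e_N(ch)\ne1$, and $S_a=0$.

Now~\eqref{eq:split} gives $|S(\vz)|\le(2n-1)/q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Bounding the moment via large values}

For a power $q$ of $p$, let $V(q)$ be the number of $\vz\in(\Z/N\Z)^n$ with
$|S(\vz)|\ge2n/q$. There are $q$ choices of $a$ in Lemma~\ref{lem:large}. For each
of them,~\eqref{eq:linear} leaves $O(\min\{q^j,N\})$ possible residues for the
$j$th coordinate of $MB^a\vz$. Since $B$ is invertible modulo $N$,
Lemma~\ref{lem:linear} gives
\begin{equation}\label{eq:V}
V(q)\ll\|\vu\|^n\,q\prod_{j=1}^n\min\{q^j,N\}\le\|\vu\|^nq^{\sigma}.
\end{equation}

Let $s=s_d$, so that $2s\ge\sigma>n$. The vectors with $|S(\vz)|<2n/N$ contribute
$O(N^{n-2s})=O(1)$ to the moment in Lemma~\ref{lem:trace}. Since $|S(\vz)|\le1$,
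every other vector satisfies
\[
2np^{-r}\le|S(\vz)|<2np^{1-r}
\]
for some $r\in\{1,\ldots,k\}$. Therefore, by~\eqref{eq:V},
\begin{equation}\label{eq:moment}
\sum_{\vz\in(\Z/N\Z)^n}|S(\vz)|^{2s}
\ll1+\sum_{r=1}^kp^{-2sr}V(p^r)\ll k\|\vu\|^n.
\end{equation}

\subsection{Concluding the proof}

By Lemma~\ref{lem:trace} and~\eqref{eq:moment}, for all non-zero $\vu\in\Z^{2d}$
and all $\psi\in\varPsi_N(A)$ we have
\[
|\langle\TN(\vu)\psi,\psi\rangle|\ll\|\vu\|^{d/s}N^{-d/(2s)}k^{1/(2s)}.
\]
The term $\vu=\vzero$ of $\langle\OPN(f)\psi,\psi\rangle$ equals
$\widehat f(\vzero)$, which is the integral of $f$. Hence
\[
\Delta_A(f,N)\ll N^{-\vartheta_d}k^{1/(2s)}
\sum_{\vu\ne\vzero}|\widehat f(\vu)|\,\|\vu\|^{d/s}.
\]
The series converges because $f$ is smooth, and $k\ll\log N$. This proves
Theorem~\ref{thm:main}. \qed

\begin{rem}\label{rem:even}
If $d$ is even, then $\sigma$ is odd and it is slightly better to take
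$2s=\sigma-1$. The first bound in~\eqref{eq:V} then gives
\[
q^{-2s}V(q)\ll\|\vu\|^n\min\{q,Nq^{1-n}\}.
\]
Summing over the powers $q$ of $p$, we see that~\eqref{eq:moment} holds with
$N^{1/n}$ in place of $k$. Consequently,
\[
\Delta_A(f,N)\ll N^{-\vartheta_d^*},\qquad
\vartheta_d^*=\frac{2d^2-1}{2d^2(2d+1)}>\vartheta_d.
\]
For example, $\vartheta_2^*=7/40$ while $\eta_2=1/6$. In general,
by~\cite[Sections~1.3 and~1.4]{BS2}, the exponent $\eta_d$ is the maximum over
integers $s\ge1$ of $(d-\gamma_s)/(2s)$, for certain numbers
$\gamma_s\ge\max\{0,(\sigma-2s)/(2d)\}$. This ratio is at most $\vartheta_d$ if
$2s\ge\sigma+1$, and at most
\[
\frac1{2d}\left(1-\frac{d+1}{2s}\right)\le\vartheta_d^*
\]
if $2s\le\sigma-1$. So our argument also recovers the bound of~\cite{BS2} for
every~$d$.
\end{rem}

\end{document}
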